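\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\def\sech{{\rm sech}}
\def\Gm{\Gamma_{\max}}

\begin{document}

\title{Transverse instability of nonlocal bright solitons and the limit of its suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far nonlocality can suppress the transverse instability of bright soliton stripes. For every isotropic, radially nonincreasing response of range $\sigma$, and every single-humped stripe of width $w$, we prove that the fastest mode grows by a factor $e$ within $6+\sqrt{\ln_+(\sigma/w)}$ diffraction lengths. The exponential response attains this law up to the additive constant. In diffusive media the distance is below two diffraction lengths for every value of the nonlocality parameter $\nu$, and at fixed power the maximal growth rate decays like $\nu^{-2/3}$. For the $\sech^2$ stripe we find the exact instability band, correct the published long-wave growth rate, and bound the entire gain curve from both sides.
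\end{abstract}

\maketitle

\section{Introduction}

A soliton that is stable in one dimension (1D) need not remain stable when it is extended into a stripe. In the focusing nonlinear Schr\"odinger (NLS) equation, long modulations along a bright stripe are amplified and cut it into filaments \cite{ZR,KP}. This ``necking'' instability limits the distance over which stripes can be observed in bulk media.

Among the proposed remedies are partial incoherence \cite{ana}, lattices \cite{yang}, and nonlocal nonlinearities, which occur in atomic vapors \cite{vap} and liquid crystals \cite{conti} and are known to prevent collapse \cite{tur,bang}. For a diffusive response, Lin, Lee and Kivshar \cite{lin} found numerically that the maximal growth rate and the cutoff wavenumber tend to zero as the nonlocality parameter $\nu$ increases. They also gave variational approximations based on an expansion in $\nu$. Koutsokostas {\it et al.} \cite{kou} applied multiscale perturbation theory to the exact $\sech^2$ stripe of that model, and obtained a long-wave growth rate proportional to $\nu^{-1/2}$. In both settings, however, the stripe broadens with $\nu$, and a broader beam evolves more slowly in any medium. It is therefore natural to measure the instability against the diffraction length of the stripe, and to ask how much suppression any response can provide. We know of no earlier answer to this question.

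In this work, we give an answer that is sharp for strong nonlocality. Let $\Gm$ be the largest growth rate, $w$ the rms width of the stripe, and $\sigma$ the rms range of the response, in units where the diffraction length is $w^2$. We prove that, for all the responses and stripes defined in Section~II,
\begin{equation}
\frac{1}{w^2\Gm}<6+\sqrt{\ln_+(\sigma/w)},
\label{main}
\end{equation}
where $\ln_+=\max(\ln,0)$. For the exponential response, the left-hand side is at least $\sqrt{\ln(\sigma/w)}-o(1)$ as $\sigma/w\to\infty$. For the model of Refs.~\cite{lin,kou} it is always below $2$. We also find the dependence of $\Gm$ on $\nu$ at fixed power, and treat the stripe of Ref.~\cite{kou} at all wavenumbers. The results concern the spectrum of the linearized equation, and involve no expansion in a small parameter.

The method is to compare two consequences of the response: the confinement across the stripe, and the gain along it. Isotropy ties the two together, so that a narrow stripe must have a definite amount of gain, integrated over the logarithm of the wavenumber.

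The paper is organized as follows. Section~II introduces the model, and establishes Eq.~(\ref{main}) and its optimality. Section~III deals with diffusive media and compares the results with Ref.~\cite{kou}. Section~IV contains our conclusions, and three calculations are placed in the Appendices.

\section{Model and stability analysis}

\subsection{The model and its 1D soliton solutions}

The model of Ref.~\cite{kou} is
\begin{align}
iu_t+\tfrac d2\Delta u+2g\theta u&=0, \label{m1}\\
\nu\Delta\theta-2q\theta+2g|u|^2&=0, \label{m2}
\end{align}
where $\Delta=\partial_x^2+\partial_y^2$, $t$ is the propagation distance, and $d,g,q,\nu>0$. Let $N=\int|u|^2dx$ be the power per unit length of the stripe under study. Setting $s=dt/2$ and $\psi=u/\sqrt N$, and eliminating $\theta$, we obtain
\begin{equation}
i\psi_s+\Delta\psi+(R*|\psi|^2)\psi=0,
\label{nls}
\end{equation}
where the response $R$ has the Fourier transform
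\begin{equation}
\hat R(\kappa)=\frac{P}{m^2+\kappa^2},\quad m^2=\frac{2q}{\nu},\quad P=\frac{8g^2N}{d\nu}.
\label{diff}
\end{equation}
We call this response diffusive. Growth rates $\Gamma$ refer to $s$, and those in $t$ are $\tilde\Gamma=d\Gamma/2$.

In this section $R\not\equiv0$ is {\it any} nonnegative, nonincreasing function of $r=\sqrt{x^2+y^2}$ that is integrable and has a finite range $\sigma$, defined by
\begin{equation}
\sigma^2=\iint r^2R\,dxdy\Big/\iint R\,dxdy .
\end{equation}
The diffusive, Gaussian, exponential and top-hat responses are all of this kind. The power is absorbed in the amplitude of $R$, which does not affect $\sigma$. We write $R_K(x)=\int R\cos(Ky)\,dy$.

By a {\it stripe} we mean a solution $\psi=e^{i\mu s}Q(x)$, where $Q\in H^2(\mathbb R)$ is positive, even, nonincreasing for $x>0$, and normalized by $\int Q^2dx=1$. Thus
\begin{equation}
LQ=0,\quad L=-\partial_x^2+\mu-V,\quad V=R_0*\rho,
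\end{equation}
with $\rho=Q^2$. Iterating this equation shows that $Q$ and $V$ are smooth, with derivatives vanishing at infinity. The functions $V$ and $C=\rho*\rho$ are even and nonincreasing for $x>0$. We define
\begin{equation}
w^2=\int x^2\rho\,dx,\qquad T=\int Q'^2dx\ge\frac1{4w^2},
\label{heis}
\end{equation}
where the inequality is the uncertainty principle. A linear Gaussian beam of waist $w$ doubles its squared width at $s=w^2$, which is the diffraction length.

We need a few properties of stripes. The function $p=-Q'/Q$ satisfies
\begin{equation}
p'=p^2+V-\mu,\qquad (\rho p')'=\rho V'.
\label{ric}
\end{equation}
Since $\rho p'=Q'^2+(V-\mu)\rho$ vanishes at infinity, we have $\rho p'=-\int_{|x|}^\infty\rho V'>0$. Hence $\rho$ is log-concave, and $Q'<0$ for $x>0$. Also $p^2\le\mu$, since otherwise the first of Eqs.~(\ref{ric}) would make $p$ blow up at a finite $x$.

Next, note that $\int\rho p'=2\int\rho p^2=2T$. Multiplying the second of Eqs.~(\ref{ric}) by $x$ and integrating gives $2T=-\int x\rho V'$. After symmetrization, this is the virial identity
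\begin{equation}
4T=-\int xR_0'(x)\,C(x)\,dx .
\label{vir}
\end{equation}
Multiplying by $p$ instead gives $2\int\rho p'^2=\int\rho'V'$, and the Cauchy--Schwarz inequality yields
\begin{equation}
8T^2\le\frac1{2\pi}\int k^2\hat R(|k|)\,|\hat\rho(k)|^2dk .
\label{curv}
\end{equation}

Finally, an even log-concave probability density of variance $w^2$ satisfies $\rho(0)\le1/(\sqrt2w)$ \cite{hen} and $\int x^4\rho\le6w^4$ \cite{kpb}. It also satisfies $\int\rho v'^2\ge\int\rho v^2/(12w^2)$ whenever $\int\rho v=0$ \cite{bob}. Since $\langle Qv,LQv\rangle=\int\rho v'^2$, we have $L\ge0$ and
\begin{equation}
\langle\phi,L\phi\rangle\ge\frac{\|\phi\|^2}{12w^2}\quad\text{for }\phi\perp Q .
\label{gap}
\end{equation}
The probability density $C$ then obeys
\begin{equation}
C\le\frac1{\sqrt2w},\quad\int x^2C=2w^2,\quad\int x^4C\le18w^4 .
\label{Cm}
\end{equation}

\subsection{The linearized problem}

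Substituting $\psi=e^{i\mu s}[Q+(f+if_*)\cos Ky]$, with $K>0$, and linearizing, we find $\partial_sf=A_Kf_*$ and $\partial_sf_*=-B_Kf$, where
\begin{gather}
A_K=L+K^2,\qquad B_K=A_K-2W_K,\nonumber\\
W_Kf=Q\,R_K*(Qf).
\end{gather}
Here $A_K\ge K^2$, and $W_K$ is compact because $Q$ and $\hat R$ vanish at infinity. For a mode proportional to $e^{\lambda s}$, the number $-\lambda^2$ is an eigenvalue of the self-adjoint operator $A_K^{1/2}B_KA_K^{1/2}$, whose essential spectrum is positive. Growing modes therefore have real $\lambda$, and there are as many of them as $B_K$ has negative eigenvalues. The largest growth rate is given by the classical variational principle \cite{VK,ZR}
\begin{equation}
\Gamma(K)^2=\max\Big\{0,\ \sup_{f\in H^1}\frac{-\langle f,B_Kf\rangle}{\langle f,A_K^{-1}f\rangle}\Big\},
\label{var}
\end{equation}
and we set $\Gm=\sup_{K>0}\Gamma(K)$. The choice $f=Q$ gives
\begin{gather}
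\Gamma(K)^2\ge K^2\,[G(K)-K^2],\label{low}\\
G(K)=2\langle Q,W_KQ\rangle=2\iint R\,C(x)\cos(Ky)\,dxdy .\nonumber
\end{gather}

More can be said when $\hat R$ is nonincreasing, as it is for the diffusive and exponential responses. Then $B_K-K^2$ is nondecreasing in $K$, while $\langle Q,B_0Q\rangle<0$. Hence the unstable wavenumbers form a single band $0<K<K_c$.

In this case all growing modes are even, as a standard Perron--Frobenius argument shows (cf.\ Ref.~\cite{lenz}). On odd functions, $W_0$ acts on the half-line $x>0$ with the nonnegative kernel $Q(x)[R_0(x-x')-R_0(x+x')]Q(x')$. Thus replacing $f$ by $|f|$ on that half-line does not increase $\langle f,B_0f\rangle$. If $B_0$ had negative spectrum on odd functions, its lowest eigenfunction could then be taken nonnegative for $x>0$. But it must be orthogonal to $Q'$, because $B_0Q'=0$, and this is impossible. Hence $B_K\ge K^2$ on odd functions.

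\subsection{A lower bound on the growth rate}

We now prove Eq.~(\ref{main}). Rescaling lengths and $s$ preserves $w^2\Gm$ and $\sigma/w$, so we take $w=1$.

Any response of our class is a superposition of disks, $R=\int\mathbf 1_{\{r<a\}}\,d\eta(a)$, with a positive measure $\eta$. For one disk, $R_K=2\sin(Ky_a)/K$ on $|x|<a$, where $y_a=\sqrt{a^2-x^2}$. The definition of $G$ and Eq.~(\ref{vir}) become
\begin{align}
KG(K)&=4\int d\eta(a)\int_{-a}^aC\sin(Ky_a)\,dx,\label{Gd}\\
8T&=4\int d\eta(a)\int_{-a}^aC\,\frac{x^2}{y_a}\,dx .\label{Td}
\end{align}
To compare them, we fix $b\ge5$ and introduce the weight $\chi(K)=(2+b^3K)e^{-bK}$. For $0\le y\le a$,
\begin{gather*}
\int_0^\infty\!\chi\sin(Ky)\,dK=\frac{2y}{y^2+b^2}+\frac{2b^4y}{(y^2+b^2)^2}\ge h(a)\,y,\\
h(a)=\frac{2}{a^2+b^2}+\frac{2b^4}{(a^2+b^2)^2}.
\end{gather*}
In Appendix~A we show that, for every $a>0$,
\begin{equation}
\int_{-a}^aC\,\frac{x^2}{y_a}\,dx\le h(a)\int_{-a}^aC\,y_a\,dx .
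\label{disk}
\end{equation}
We integrate Eq.~(\ref{Gd}) against $\chi$. The integrals may be interchanged because $|\sin Ky|\le Ky$ and $G(0)<\infty$. Equations~(\ref{heis}), (\ref{Td}) and (\ref{disk}) then give
\begin{equation}
\int_0^\infty\chi(K)\,G(K)\,K\,dK\ge8T\ge2 .
\label{key}
\end{equation}

This inequality already excludes complete stabilization. For $b=5$ we have $\chi<11.2$ and $\int\chi K^3dK<0.98$. Inserting Eq.~(\ref{low}) and restoring $w$, we obtain
\begin{equation}
\int_0^\infty\Gamma(K)^2\,\frac{dK}{K}>\frac{0.09}{w^4}.
\label{sum}
\end{equation}
A response can thus lower the peak gain only by spreading the gain over many decades of $K$. The number of useful decades is limited by $\sigma$, as we show next.

The angular average of $C(r\cos\varphi)$ is nonincreasing in $r$. By Chebyshev's integral inequality, $\iint r^2RC\le\sigma^2\iint RC$. Together with $1-\cos Ky\le K^2r^2/2$, this gives
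\begin{equation}
\big(1-\tfrac12\sigma^2K^2\big)G(0)\le G(K)\le G(0).
\label{range}
\end{equation}

Let $\ell_\sigma=\sqrt{\ln_+\sigma}$ and $\gamma=1/(6+\ell_\sigma)$, and suppose that $\Gm\le\gamma$. By Eq.~(\ref{low}),
\begin{equation}
G(K)\le\gamma^2K^{-2}+K^2\quad\text{for all }K>0.
\label{Gup}
\end{equation}
We choose $b^2=5/\gamma\ge30$ and $K_1=\min(1/\sigma,1/b)$. For $K\le K_1$, Eq.~(\ref{range}) gives $G(K)\le2G(K_1)$. Using Eq.~(\ref{Gup}), we find
\begin{align*}
\int_0^{K_1}\!e^{-bK}GK\,dK&\le\gamma^2+K_1^4\le\tfrac{26}{25}\gamma^2,\\
\int_{K_1}^\infty e^{-bK}GK\,dK&\le\gamma^2\Big(\ln\frac1{bK_1}+\frac1e\Big)+\frac6{b^4},\\
b^3\!\int_0^\infty\!e^{-bK}GK^2dK&\le\gamma^2b^2+\frac{24}{b^2}=9.8\,\gamma .
\end{align*}
Here $\ln(1/bK_1)\le\ell_\sigma^2$ and $6/b^4=0.24\gamma^2$, so the first two integrals add up to at most $\gamma^2(\ell_\sigma^2+2)$. Equation~(\ref{key}) now requires
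\begin{equation*}
1\le\gamma^2(\ell_\sigma^2+2)+4.9\gamma=\frac{\ell_\sigma^2+4.9\ell_\sigma+31.4}{\ell_\sigma^2+12\ell_\sigma+36},
\end{equation*}
which is false. Hence {\it Eq.~(\ref{main}) holds for every response of our class and every stripe.}

\subsection{Optimality of the bound}

To approach Eq.~(\ref{main}), a response should make $K^2G(K)$ nearly constant for $1/\sigma\ll K\ll1/w$. This suggests $\hat R\propto\kappa^{-3}$, and hence the exponential response $R\propto e^{-mr}$, for which $\sigma^2=6/m^2$. It supports stripes with arbitrarily large $\sigma/w$ (see Appendix~B). We consider any such stripe, again with $w=1$, and write
\begin{equation}
\hat R=\frac{\pi\varepsilon}{(m^2+\kappa^2)^{3/2}},\qquad\Lambda=\ln\frac1m>3 .
\end{equation}

First we bound the amplitude $\varepsilon$. Here $R_0'=-\varepsilon x\,\mathsf K_0(m|x|)$, where the modified Bessel function satisfies $\mathsf K_0(z)\ge\ln(1/z)$. By Eq.~(\ref{Cm}), $\int x^2\ln|x|\,C\le\int|x|^3C\le6$. Equation~(\ref{vir}) therefore gives $T\ge\varepsilon(\Lambda-3)/2$.

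In Eq.~(\ref{curv}), we use $|\hat\rho|\le1$ for $|k|\le1$, and $\int|\hat\rho|^2\le2\pi\rho(0)\le\sqrt2\pi$ for the remainder. This gives $8T^2\le\varepsilon(\Lambda+\frac13+\pi/\sqrt2)\le\varepsilon(\Lambda+3)$. Consequently,
\begin{equation}
\varepsilon\le\frac{\Lambda+3}{2(\Lambda-3)^2}.
\label{eps}
\end{equation}

Next we bound the quotient in Eq.~(\ref{var}), where only even $f$ matter. Write $f=\alpha Q+\phi$, with $\phi\perp Q$. Since $\widehat{Q\phi}=\int(\cos kx-1)Q\phi\,dx$ and $\int x^4\rho\le6$,
\begin{equation*}
|\widehat{Q\phi}(k)|\le2\min(1,k^2)\|\phi\|\le2|k|\,\|\phi\| .
\end{equation*}
The Fourier transform of $R_K$ is at most $\pi\varepsilon(K^2+k^2)^{-3/2}$, so Parseval's identity yields
\begin{gather*}
G(K)\le\varepsilon\int\frac{dk}{(K^2+k^2)^{3/2}}=\frac{2\varepsilon}{K^2},\\
|\langle Q,W_K\phi\rangle|\le\varepsilon\|\phi\|\int\frac{|k|\,dk}{(K^2+k^2)^{3/2}}=\frac{2\varepsilon}K\|\phi\|,\\
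\langle\phi,W_K\phi\rangle\le2\varepsilon\|\phi\|^2\int\frac{\min(1,k^4)}{|k|^3}\,dk=4\varepsilon\|\phi\|^2 .
\end{gather*}
For large $\Lambda$ we have $\varepsilon\le1/192$, and Eq.~(\ref{gap}) gives
\begin{align*}
-\langle f,B_Kf\rangle&\le\frac{2\varepsilon\alpha^2}{K^2}+\frac{8\varepsilon|\alpha|}{K}\|\phi\|-\frac{\|\phi\|^2}{24}\\
&\le(2\varepsilon+384\varepsilon^2)\frac{\alpha^2}{K^2}.
\end{align*}
Since $\langle f,A_K^{-1}f\rangle\ge\alpha^2/K^2$, we conclude that $\Gm^2\le2\varepsilon+384\varepsilon^2\le\Lambda^{-1}+O(\Lambda^{-2})$. Now $\Lambda=\ln(\sigma/w)-\ln\sqrt6$. Thus, {\it for all stripes of the exponential response, as $\sigma/w\to\infty$,}
\begin{equation}
-o(1)\le\frac1{w^2\Gm}-\sqrt{\ln(\sigma/w)}<6 .
\label{sharp}
\end{equation}
Neither the square root of the logarithm in Eq.~(\ref{main}) nor its coefficient can be improved.

\section{Results for diffusive media}

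\subsection{Growth rate at fixed width}

We return to Eqs.~(\ref{m1})--(\ref{m2}), and consider an arbitrary stripe. Now $R_K=Pe^{-M|x|}/(2M)$, with $M=\sqrt{m^2+K^2}$, so that
\begin{equation}
G=\frac PM\int e^{-M|x|}C,\qquad8T=P\int|x|e^{-m|x|}C .
\label{GT}
\end{equation}
Let $\ell$ be the mean of $|x|$ for the probability density proportional to $e^{-m|x|}C$. Multiplying a density by a nonincreasing function of $|x|$ cannot raise this mean, so $\ell\le1/m$ and $\ell\le\int|x|C\le\sqrt2w$. Jensen's inequality gives
\begin{equation*}
G\ge\frac{8T}{M\ell}\,e^{-(M-m)\ell}.
\end{equation*}

Take $K=1/(2w)$, and put $\xi=m\ell\le1$ and $X=(\xi^2+\frac12)^{1/2}$. Then $M\ell\le X$, and $G\ge8T/(Xe^{X-\xi})$. The logarithm of $Xe^{X-\xi}$ is convex on $0\le\xi\le1$, its second derivative being $(1+X/2-X^2)/X^4>0$. At the endpoints $Xe^{X-\xi}<1.54$. Hence $G>5/(4w^2)$ by Eq.~(\ref{heis}), and Eq.~(\ref{low}) shows that {\it for every $\nu$ and every stripe,}
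\begin{equation}
\Gm\ge\Gamma\Big(\frac1{2w}\Big)>\frac1{2w^2}.
\label{half}
\end{equation}
In diffusive media, therefore, not even the logarithmic suppression occurs.

\subsection{Growth rate at fixed power}

We first derive two upper bounds. Note that $\rho(0)=\int|QQ'|\le\sqrt T$, and that
\begin{equation}
T+\mu=\int V\rho\le\frac{P\rho(0)}{m^2},\qquad8T^2\le P\rho(0),
\label{two}
\end{equation}
where the second inequality follows from Eq.~(\ref{curv}). Hence $\rho(0)\le\min(P/m^2,P^{1/3}/2)$.

The operator inequality $2\|W_K\|\le A_K+\|W_K\|^2A_K^{-1}$, inserted in Eq.~(\ref{var}), gives
\begin{equation*}
\Gamma\le\|W_K\|\le P\rho(0)/m^2\le P^2/m^4 .
\end{equation*}
For the second bound, let $v=(M^2-\partial_x^2)^{-1}(Qf)$ and $E=\langle f,Qv\rangle=\int(v'^2+M^2v^2)$, so that $\langle f,W_Kf\rangle=PE$. Since $\langle Qv,A_KQv\rangle=\int\rho(v'^2+K^2v^2)\le\rho(0)E$, the Cauchy--Schwarz inequality gives $E\le\rho(0)\langle f,A_K^{-1}f\rangle$. Thus $\Gamma^2\le2P\rho(0)\le P^{4/3}$.

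For a matching lower bound we estimate $w$, writing $\lesssim$ for inequalities up to absolute constants. By Eq.~(\ref{Cm}), at least half of the mass of $C$ lies in $|x|<2w$, and at most $1/\sqrt8$ of it lies in $|x|<w/4$. Monotonicity then gives $C\ge1/(30w)$ on $|x|\le w/4$, and Eq.~(\ref{GT}) yields
\begin{equation*}
P\min\{w,\ 1/(m^2w)\}\lesssim T .
\end{equation*}
If $mw\le1$, Eq.~(\ref{two}) gives $P^2w^2\lesssim P/w$, that is, $w\lesssim P^{-1/3}$. If $mw\ge1$, we use $T=\int\rho p^2\le\sqrt\mu\int\rho|p|=\sqrt\mu\,\rho(0)$. Equation~(\ref{two}) then gives $T^2\le P\rho(0)^3/m^2\lesssim P/(m^2w^3)$, so that $w\lesssim m^2/P$.

Combining these estimates with Eq.~(\ref{half}) and restoring the original variables, we find that {\it every stripe of power $N$ satisfies}
\begin{gather}
c\,\Gamma_*\le\tilde\Gamma_{\max}\le\Gamma_*,\nonumber\\
\Gamma_*=\min\Big\{\frac{8g^4N^2}{dq^2},\ 2d^{1/3}\Big(\frac{g^2N}{\nu}\Big)^{2/3}\Big\},
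\label{power}
\end{gather}
with an absolute constant $c>0$. This proves that the maximal growth rate tends to zero at fixed power, in line with the numerical findings of Ref.~\cite{lin}, and identifies the exponent as $2/3$.

\subsection{The $\sech^2$ soliton}

The stripe studied in Ref.~\cite{kou} (see also Ref.~\cite{mac}) has $\mu=m^2$, $P=6m^3$, and
\begin{equation}
V=\sqrt P\,Q=\tfrac32m^2\sech^2(mx/2).
\end{equation}
We scale to $m=1$, and put $H=1+K^2-\partial_x^2$ and $S=H^{-1/2}VH^{-1/2}\ge0$. Then
\begin{align}
B_K&=H-V-2VH^{-1}V\nonumber\\
&=H^{1/2}(1-2S)(1+S)H^{1/2}.
\label{fac}
\end{align}
This is a form of the decoupling known for quadratic solitons \cite{yew}. Their stationary equations, and hence their cutoff, are the same as ours \cite{nik}, although their dynamics \cite{bab} is different.

The equation $H\phi=\frac16l(l+1)V\phi$ is of P\"oschl--Teller type. It has localized solutions exactly for $l=2\sqrt{1+K^2}+n$, $n=0,1,\dots$, with parity $(-1)^n$. The eigenvalues of $S$ are thus $6/[l(l+1)]$, and $B_K$ has one negative direction for each $l<3$. Therefore {\it there is exactly one growing mode for $0<K<K_c$, and none for $K\ge K_c$,} where, in the original units,
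\begin{equation}
K_c=\frac{\sqrt5}2\,m=\sqrt{\frac{5q}{2\nu}} .
\label{Kc}
\end{equation}

On even functions, $B_0$ is invertible and has one negative direction. Let $f_0=B_0^{-1}Q$. In Appendix~C we show that
\begin{equation}
\beta\equiv-\frac1{\langle Q,f_0\rangle}\in(2.843,\,2.846).
\label{beta}
\end{equation}
Any even $f$ can be written as $-\beta\langle f,Q\rangle f_0+\phi$, with $\phi\perp Q$. Then $\phi$ is $B_0$-orthogonal to the negative direction $f_0$, so $\langle\phi,B_0\phi\rangle\ge0$. It follows that $-\langle f,B_0f\rangle\le\beta\langle f,Q\rangle^2$.

By the first line of Eq.~(\ref{fac}), $-\langle f,B_Kf\rangle$ is convex in $z=K^2$, and it is nonpositive at $z=5/4$. On $0\le z\le5/4$ it is therefore at most $\beta(1-4z/5)\langle f,Q\rangle^2$, while $\langle f,Q\rangle^2\le z\langle f,A_K^{-1}f\rangle$. This bounds $\Gamma$ from above.

In the other direction, $\langle Q,VQ\rangle=6/5$ and $\langle Q,HQ\rangle=6/5+z$. The Cauchy--Schwarz inequality gives $G=2\langle VQ,H^{-1}VQ\rangle\ge72/(30+25z)$, which we insert in Eq.~(\ref{low}). In the original units, $z=\nu K^2/(2q)$, and {\it throughout the band}
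\begin{equation}
\frac{72z}{30+25z}-z^2\le\Big(\frac{\nu\tilde\Gamma}{dq}\Big)^2\le\beta z\Big(1-\frac{4z}5\Big).
\label{curve}
\end{equation}
Evaluating the left side at $z=0.55$ and maximizing the right side, we obtain
\begin{equation}
0.77\,\frac{dq}\nu<\tilde\Gamma_{\max}<0.95\,\frac{dq}\nu .
\end{equation}

The upper bound in Eq.~(\ref{curve}) is exact for long waves. Indeed, $K^2A_K^{-1}$ tends strongly to the projection onto $Q$ as $K\to0$, so the choice $f=f_0$ in Eq.~(\ref{var}) gives $\liminf\Gamma^2/K^2\ge\beta$. Hence
\begin{equation}
\lim_{K\to0}\frac{\tilde\Gamma}K=d\sqrt{\frac{\beta q}{2\nu}}\approx1.19\,d\sqrt{\frac q\nu},
\label{lw}
\end{equation}
which evaluates the long-wave formula of Ref.~\cite{ZR} for this soliton.

\subsection{Comparison with earlier results}

Reference~\cite{kou} gives Eq.~(\ref{lw}) with $8/3$ in place of $\beta$. The first-order correction to $u$ used there tends to a nonzero constant as $|x|\to\infty$, and is interpreted as a shelf. The linearization of Eq.~(\ref{m1}) then forces the correction to $\theta$ to grow like $\cosh^2(mx/2)$, so that solution is unbounded. The localized correction is proportional to $f_0$.

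The change in the coefficient is small, but the $\nu^{-1/2}$ law itself applies only for $\nu K^2\ll q$. By Eq.~(\ref{Kc}), a mode of given $K$ stops growing altogether once $\nu\ge5q/(2K^2)$. The simulations of Ref.~\cite{kou} have $d=q=1$ and wavenumber $0.3$, for which this threshold is $\nu=250/9\approx27.8$.

Table~I evaluates Eq.~(\ref{curve}) for those parameters. The slopes fitted in Ref.~\cite{kou} exceed the upper bound, by a factor of about two at $\nu=20$, so they are not the eigenvalue of the seeded mode. They may reflect transient or nonlinear growth; we have not examined this.

\begin{table}[h]
\begin{tabular}{c c c c}
\hline\hline
$\nu$ & ~Bounds (\ref{curve})~ & ~Estimate \cite{kou}~ & ~Fit \cite{kou}\\
\hline
1 & 0.319--0.352 & 0.35 & 0.38\\
5 & 0.127--0.145 & 0.15 & 0.17\\
10 & 0.076--0.091 & 0.11 & 0.12\\
15 & 0.050--0.063 & 0.09 & 0.10\\
20 & 0.032--0.043 & 0.08 & 0.09\\
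\hline
\end{tabular}
\caption{Growth rate $\tilde\Gamma$ of the $\sech^2$ stripe for $d=q=1$ and $K=0.3$. The last two columns are quoted from Ref.~\cite{kou}.}
\end{table}

\section{Conclusions}

We have found the limit of the suppression of the transverse instability by isotropic, monotone nonlocal responses. No such response stabilizes a bright stripe. The distance over which the fastest mode grows by a factor $e$, measured in diffraction lengths, can increase only like $\sqrt{\ln(\sigma/w)}$, and the exponential response achieves this.

In diffusive media that distance stays below two diffraction lengths, so the unlimited suppression seen at large $\nu$ is due to the broadening of the stripe. The maximal growth rate scales as $\nu^{-2/3}$ at fixed power, and as $\nu^{-1}$ along the $\sech^2$ family.

Several questions remain. We have not optimized the additive constant in Eq.~(\ref{main}), and we have not treated the nonlinear stage of the breakup. Our proof uses both isotropy and monotonicity, so anisotropic responses \cite{mot} and oscillatory ones are the natural candidates for stronger suppression. It would also be interesting to find an analogue of Eq.~(\ref{sum}) for the snaking of dark stripes.

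\appendix

\section{Proof of the inequality for a disk}

Let $w=1$ and $b\ge5$, and denote the integrals on the left and right of Eq.~(\ref{disk}) by $I_1$ and $I_2$. Since $(xy_a)'=y_a-x^2/y_a$, we have $I_2-I_1=-\int_{-a}^axy_aC'dx\ge0$. This settles the case $a\le3$, where $h(a)\ge2(1+9/25)^{-2}>1$.

Let $a\ge3$. The density $C$ is a mixture of uniform densities $U_c$ on intervals $[-c,c]$, and each of these satisfies
\begin{equation*}
\int_{-a}^aU_c\,x^2\Big(\frac a{y_a}-1\Big)dx\le\Big(\frac\pi4-\frac13\Big)\frac{c^4}{a^2}.
\end{equation*}
Indeed, for $c\le a$ the left side is $c^4/a^2$ times a power series in $c/a$ with nonnegative coefficients, and equality holds at $c=a$. For $c>a$ it equals $(\frac\pi4-\frac13)a^3/c$.

The fourth moment of $U_c$ is $c^4/5$, so Eq.~(\ref{Cm}) gives $aI_1\le2+90(\frac\pi4-\frac13)/a^2\le2+41/a^2$. Also $y_a\ge a-x^2/a$ for $|x|<a$, and the latter expression is negative for $|x|>a$. Hence $I_2\ge a-2/a$, and
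\begin{equation*}
\frac{I_1}{I_2}\le\frac2{a^2}+\frac{45}{a^2(a^2-2)}\le\frac2{a^2}+\frac{58}{a^4}.
\end{equation*}
The last expression is at most $h(a)$ if and only if $2\delta+58\delta^2\le2$, where $\delta=a^{-2}+b^{-2}$. This holds because $\delta\le34/225$.

\section{Narrow stripes for the exponential response}

Let $R=\mathcal Ne^{-mr}$, with $m$ fixed. Following Lieb \cite{lieb}, we minimize $\mathcal E=T-\frac12\int R_0C$ over $Q\in H^1$ with $\|Q\|=1$. The infimum is finite because $R_0$ is bounded. It is negative because, for a trial function of large width $w$, the two terms are of order $w^{-2}$ and $w^{-1}$.

By rearrangement, a minimizing sequence can be taken nonnegative, even and nonincreasing in $|x|$. A subsequence then converges weakly in $H^1$ and strongly in $L^4$, to a limit whose energy does not exceed the infimum. The limit has unit norm, since otherwise normalizing it would lower its negative energy. It solves $LQ=0$, and it is positive by uniqueness for this ordinary differential equation. It is therefore a stripe.

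As $\mathcal N\to\infty$, comparison with fixed, arbitrarily narrow trial functions shows that $\int R_0C/R_0(0)\to1$. Since $R_0$ is strictly decreasing in $|x|$, the density $C$ concentrates at the origin. The first of Eqs.~(\ref{Cm}) then gives $w\to0$, so $\sigma/w\to\infty$.

\section{The long-wave coefficient}

Set $m=1$ and $K=0$, so that $Q=V/\sqrt6$ and $HV=V^2$. On even functions, Eq.~(\ref{fac}) and partial fractions give
\begin{equation*}
B_0^{-1}=\tfrac23(H-2V)^{-1}+\tfrac13(H+V)^{-1}.
\end{equation*}
Since $(H-2V)(V+xV'/2)=-V$, we have $\langle V,(H-2V)^{-1}V\rangle=-9/2$. Therefore
\begin{equation}
\beta=\frac{18}{9-J},\qquad J=\langle V,(H+V)^{-1}V\rangle .
\end{equation}

Let $\tau=\tanh(x/2)$, so that $V\,dx=3\,d\tau$. The associated Legendre functions $\phi_l=(1-\tau^2)P_l''(\tau)$, $l\ge2$, form an orthogonal basis of $L^2(V\,dx)$, and satisfy $H\phi_l=\frac16l(l+1)V\phi_l$. The integral $\int_{-1}^1\phi_l\,d\tau$ equals $4$ for even $l$ and vanishes for odd $l$, while $\int_{-1}^1\phi_l^2\,d\tau=2(l+2)!/[(2l+1)(l-2)!]$. Expanding the constant function $1$ in this basis, we obtain
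\begin{gather}
J=\sum_{l=2,4,\dots}\frac{6\,\omega_l}{l^2+l+6},\nonumber\\
\omega_l=\frac{24(2l+1)}{(l-1)l(l+1)(l+2)},
\end{gather}
with $\sum\omega_l=\int V\,dx=6$. The terms with $l\le10$ add up to $2.67009\ldots$. The remaining weights sum to $1/11$, so the remaining terms contribute at most $1/297$. Thus $2.670<J<2.674$, which proves Eq.~(\ref{beta}).

\end{document}
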